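\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}

\title[The geometric Toda equations by contraction.]{The geometric Toda equations via the contraction mapping principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
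\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems in McIntosh's work on the geometric Toda equations. One classifies the noncompact real forms of these equations, and we obtain it by writing down the centralizer of the Coxeter automorphism. The other, our chief concern, gives existence and uniqueness of solutions in the totally noncompact case. Its known proofs use a Hitchin--Kobayashi correspondence or the calculus of variations. We show that, once a single Poisson equation has been solved, the Toda equations describe the fixed point of a contraction on the continuous maps from the surface into an explicit polytope. This one argument gives existence and uniqueness together, for every affine diagram and for both cyclic and simple non-affine Toda pairs.
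\end{abstract}

\maketitle

\section{Introduction.}

The affine Toda equations are the integrability conditions for certain minimal surfaces in a symmetric space $G/H$, namely those with a primitive lift to $G/T$, where $T$ is the torus fixed by a Coxeter automorphism $\tau$ of the simple Lie algebra $\fg^\C$. Following Drinfel'd \& Sokolov \cite{DriS}, one has such an automorphism for each affine Dynkin diagram $\Gamma^{(n)}$, $n\in\{1,2,3\}$. We index the vertices of the diagram by $I=\{0,\ldots,r\}$. They correspond to vectors $\alpha_0,\ldots,\alpha_r$ spanning an $r$-dimensional Euclidean space $V$, which determine the affine Cartan matrix $\hat C$ and positive integers $m_j$ by
\begin{equation}\label{eq:Cartan}
\hat C_{jk}=\frac{2\ip{\alpha_j}{\alpha_k}}{|\alpha_k|^2},\qquad \sum_{j\in I}m_j\alpha_j=0,\qquad m_0=1.
\end{equation}
The definitions are recalled in \S\ref{ss:Cox}.

For noncompact $G$, McIntosh \cite{McI} proved two theorems about these equations. The first, which completes earlier work of Carberry \& Turner \cite{CarT}, says which real forms can occur. Call a complex linear involution $\sigma\neq1$ of $\fg^\C$ \emph{compatible} with $\tau$ if $\sigma\tau=\tau\sigma$ and $\sigma$ fixes every vector fixed by $\tau$. Call two of these \emph{$\tau$-equivalent} if they are conjugate under the centralizer of $\tau$ in $\Aut(\fg^\C)$.

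\begin{thm}[\cite{McI}]\label{thm:class}
The involutions compatible with the Coxeter automorphism of $\Gamma^{(n)}$ correspond bijectively, through their eigenvalues on the simple affine root spaces, to the maps $\ell:I\to\{-1,1\}$ with $\ell\not\equiv1$ and $\prod_{j\in I}\ell(j)^{nm_j}=1$. The $\tau$-equivalence classes correspond to the orbits of the symmetry group of $\Gamma^{(n)}$. The Cartan involution of any noncompact real form of $\fg^\C$ (equally, of any symmetric space of Type III) is compatible with some Coxeter automorphism.
\end{thm}

The labelling $\ell$ supplies the signs in the equations.

\begin{defn}[\cite{McI}]\label{defn:Toda}
Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with a metric of constant curvature $2-2g$, and let $\Delta=d^*d$. A \emph{Toda pair} amounts to holomorphic line bundles $Q_k$, $k\in I$, with $\otimes_k Q_k^{m_k}$ trivial, together with sections $\varphi_k\in H^0(Q_k\otimes K_\Sigma)$. Put $d_k=\deg Q_k$ and give each $Q_k$ a Hermitian metric of constant curvature. The \emph{geometric Toda equations} with labelling $\ell$ are
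\begin{equation}\label{eq:Toda}
\Delta w_j=\sum_{k\in I}\ell(k)\|\varphi_k\|^2\tfrac{|\alpha_k|^2}{2}e^{w_k}\hat C_{jk}-d_j,\quad j\in I,
\end{equation}
in unknowns $w_j:\Sigma\to\R$ subject to $\sum_jm_jw_j=0$. The pair is \emph{totally noncompact} if $\ell\equiv-1$. With $J=\{k\in I:\varphi_k\not\equiv0\}$, it is \emph{cyclic} if $J=I$ and \emph{simple non-affine} if $J=I\setminus\{0\}$.
\end{defn}

Let $(R_{jk})$ be the inverse of the matrix $(\ip{\alpha_j}{\alpha_k})_{1\leq j,k\leq r}$. The second theorem is the following.

\begin{thm}[\cite{McI}]\label{thm:exist}
For a totally noncompact cyclic Toda pair, \eqref{eq:Toda} has exactly one solution. For a totally noncompact simple non-affine pair it has a solution if and only if
\begin{equation}\label{eq:polytope}
2-2g\leq d_j,\qquad \sum_{k=1}^rR_{jk}d_k<0,\qquad j=1,\ldots,r.
\end{equation}
In that case the solution is unique and $g\geq2$.
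\end{thm}

Our proof of Theorem \ref{thm:exist} occupies \S\ref{sec:vector} and \S\ref{sec:exist}. After we subtract the solution of a Poisson equation, the $k$-th nonlinear term pushes the unknown, a map into $V$, orthogonally towards a hyperplane normal to $\alpha_k$. We exhibit a convex polytope $Z\subset V$ which is preserved by orthogonal projection onto all the hyperplanes that occur. A small push therefore preserves $Z$, and so does the averaging operator $(1+\e\Delta)^{-1}$. The composite of the two is a contraction for the supremum norm, and its fixed point is the solution.

Let us compare this with earlier proofs. In \cite{McI} the theorem is deduced, by checking stability, from the Hitchin--Kobayashi correspondence for principal pairs \cite{Ban,BraGM,GarGM}. Baraglia \cite{Bar} had obtained special cases from nonabelian Hodge theory. The closest earlier work, and the most direct proof we know, is Miyatake's theorem on generalized Kazdan--Warner equations \cite{Miy}, whose relevance is pointed out in \cite{McI}. It allows arbitrary vectors $\alpha_k$. Miyatake proves that a convex functional is coercive, using the integrability of $\log\|\varphi_k\|$, minimises it over a constrained subset of a Sobolev space by means of $C^0$ and $L^p$ estimates and weak compactness, and then inverts the linearised operator to show that the minimiser is a solution. On a surface one can shorten such an argument at the price of Trudinger's inequality, but coercivity and weak compactness remain. There is also the method of sub- and supersolutions \cite{GueL,LiM,Miy26}, developed for type $\fa$ over noncompact surfaces, which calls for barriers, a limiting argument and a separate proof of uniqueness. The proof below uses no functional, no stability theory and no compactness in a function space. Its analytic input is Banach's fixed point theorem and three textbook facts about the linear operator $\Delta$.

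Several ingredients are borrowed. The vector form of the equations and the cone condition \eqref{eq:cone} are as in \cite{Miy} (cf.\ \cite{Bap}). The preliminary Poisson equation and the shape of the iteration are familiar from Kazdan \& Warner's treatment of the scalar case \cite{KazW}. Invariant convex sets for elliptic systems go back to Weinberger \cite{Wei} and Amann \cite{Ama}. The polytope is a permutohedron of the Weyl group, and Lemma \ref{lem:Z} is an explicit form, for root systems, of the fact that successive projections onto finitely many hyperplanes stay bounded \cite{ADW}. What appears to be new is that this polytope is invariant for the Toda equations and that the iteration is a strict contraction there.

Theorem \ref{thm:class} is proved in \S\ref{sec:Cox}, by classical methods (see \cite{Ree} for centralizers of finite order automorphisms in general). Beyond the standard description of $\tau$ and its diagram we use only the isomorphism theorem for simple Lie algebras. In particular we do without Kac's classification of involutions and the extension of symmetries of affine root systems to automorphisms, both of which are invoked in \cite{McI}.

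\section{Coxeter automorphisms and compatible involutions.}\label{sec:Cox}

\subsection{The Coxeter automorphism.}\label{ss:Cox}

Fix a Cartan subalgebra $\fc\subset\fg^\C$, simple roots $\beta_s$ with Dynkin diagram $\Gamma$, and simple root vectors $E_s$. By the isomorphism theorem, every isometry of the root system is induced by an automorphism preserving $\fc$. Moreover, for each $\mu\in\Aut(\Gamma)$ and scalars $z_s\neq0$, exactly one automorphism preserves $\fc$ and sends each $E_s$ to $z_sE_{\mu(s)}$.

Let $\nu\in\Aut(\Gamma)$ have order $n$, and write $\nu$ also for the automorphism $E_s\mapsto E_{\nu(s)}$. Put $\zeta=e^{2\pi i/n}$ and let $\ft^\C\subset\fc$ be the subspace fixed by $\nu$. The simple roots restrict to a basis $\alpha_1,\ldots,\alpha_r$ of $(\ft^\C)^*$, with one element for each $\nu$-orbit. Let $V$ be their real span, with the inner product given by the Killing form, and let $e_j$ be the sum of the $E_s$ over the $j$-th orbit. The diagram $\Gamma^{(n)}$ and its Coxeter automorphism are described by the following standard facts (\cite[Ch.~X, \S5]{Hel}, \cite[Ch.~8]{Kac}).
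\begin{enumerate}
\item[(a)] The fixed subalgebra $\fg^\nu_0$ of $\nu$ is simple, with Cartan subalgebra $\ft^\C$ and simple roots $\alpha_1,\ldots,\alpha_r$. Let $\Phi$ be its root system and $W$ its Weyl group. For $n>1$ it has type $\fa_1$, $\fb_r$, $\fc_r$, $\ff_4$ or $\fg_2$, so that every isometry of $\Phi$ lies in $W$.
\item[(b)] In each eigenspace of $\nu$ the non-zero weights of $\ft^\C$ have multiplicity one. The $\zeta$-eigenspace is an irreducible $\fg_0^\nu$-module. Let $\alpha_0$ be its lowest weight and $e_0$ a lowest weight vector. Then $\alpha_0\in\Phi$, except for $\fa_{2r}^{(2)}$ where $\alpha_0\in2\Phi$. The relation in \eqref{eq:Cartan} holds with positive integers $m_j$, and $\Gamma^{(n)}$ is the diagram of $\hat C$.
\item[(c)] Define $x\in\ft^\C$ by $\alpha_1(x)=\cdots=\alpha_r(x)=1$ and let $m=n\sum_jm_j$. The \emph{Coxeter automorphism} $\tau=\nu\exp(\frac{2\pi i}{m}\ad x)$ has fixed subalgebra $\ft^\C$. Its $e^{2\pi i/m}$-eigenspace $\fg_1^\tau$ has basis $e_0,\ldots,e_r$, and these vectors generate $\fg^\C$.
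\end{enumerate}
The lines $\C e_j$ are the simple affine root spaces. The symmetries of $\Gamma^{(n)}$ are the permutations of $I$ which preserve the inner products $\ip{\alpha_j}{\alpha_k}$.

\subsection{The centralizer of the Coxeter automorphism.}

Let $A$ be the group of automorphisms which commute with $\tau$ and fix $\ft^\C$ pointwise.

\begin{lem}\label{lem:A}
$A$ consists of the automorphisms $\nu^q\exp(\ad h)$ with $h\in\ft^\C$. Taking eigenvalues on $e_0,\ldots,e_r$ identifies $A$ with the group of $\lambda\in(\C^\times)^I$ satisfying $\prod_j\lambda_j^{nm_j}=1$.
\end{lem}
\begin{proof}
These automorphisms clearly lie in $A$. Conversely, any $\sigma\in A$ fixes $x$ and hence commutes with $\nu$. Since $\beta_s(x)=1$ for all $s$, the centralizer of $x$ is $\fc$ and the simple roots are the only roots taking the value $1$ on $x$. So $\sigma$ preserves $\fc$ and $\sigma E_s=z_sE_{\mu(s)}$, where $\mu\nu=\nu\mu$ and $z_{\nu(s)}=z_s$. If $n=1$ then $\fc=\ft^\C$ and $\mu=1$. If $n>1$ then $\Aut(\Gamma)$ is $S_2$ or $S_3$, where $\nu$ generates its own centralizer. Thus $\mu=\nu^q$ for some $q$. As $z_s$ is constant on $\nu$-orbits, $z_s=e^{\beta_s(h)}$ for some $h\in\ft^\C$, and $\sigma=\nu^q\exp(\ad h)$.

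Among the eigenvalues of this automorphism, the $\lambda_j=e^{\alpha_j(h)}$ with $j\geq1$ are arbitrary in $\C^\times$, while $\prod_{j\in I}\lambda_j^{m_j}=\zeta^q$ is an arbitrary $n$-th root of unity. Since $m_0=1$ we obtain exactly the stated group. The eigenvalues determine $\sigma$ because the $e_j$ generate $\fg^\C$.
\end{proof}

\begin{lem}\label{lem:sym}
If $\chi\in\Aut(\fg^\C)$ commutes with $\tau$, there is a symmetry $\gamma$ of $\Gamma^{(n)}$ with $\chi(e_j)\in\C e_{\gamma(j)}$ for all $j\in I$. Every symmetry arises in this way.
\end{lem}
\begin{proof}
Such a $\chi$ preserves $\ft^\C$, $\fg_1^\tau$ and the Killing form. It therefore permutes the weights $\alpha_j$ of $\fg^\tau_1$ isometrically, which is the first claim.

Now let $\gamma\neq1$ be a symmetry. It suffices to find an automorphism with $\chi(e_j)\in\C e_{\gamma(j)}$, since $\chi\tau$ and $\tau\chi$ then agree on generators. The diagram is not $\fa_{2r}^{(2)}$, which has no non-trivial symmetry, so $\Phi=W\cdot\{\alpha_0,\ldots,\alpha_r\}$. As $W$ is generated by the reflections in these vectors, the isometry $\alpha_j\mapsto\alpha_{\gamma(j)}$ of $V$ preserves $\Phi$. It is therefore induced by an automorphism $\chi_1$ which preserves $\ft^\C$ and commutes with $\nu$. Indeed, for $n=1$ this is the isomorphism theorem, and for $n>1$ the isometry lies in $W$ and so comes from the group generated by $\exp(\ad\fg_0^\nu)$. The vector $\chi_1(e_j)$ has weight $\alpha_{\gamma(j)}$ and the same $\nu$-eigenvalue as $e_j$. For $n=1$ we are done.

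For $n>1$ the only diagrams with a non-trivial symmetry are $\fa_{2r-1}^{(2)}$ and $\fd_{r+1}^{(2)}$. In both, $\gamma$ exchanges $0$ with a vertex $k$ for which $m_k=1$ and $e_k=E_s+E_{\nu(s)}$ with $s\neq\nu(s)$. Let $\iota$ be the involution which fixes $\fc$, negates $E_s$ and fixes the other simple root vectors. Then $\iota\nu\iota\nu$ negates $E_s$ and $E_{\nu(s)}$ and fixes the others, so it acts by $(-1)^{n_k}$ on vectors of weight $\sum_{j\geq1}n_j\alpha_j$. Hence $\iota$ reverses $\nu$-eigenvalues in the weights $\alpha_0$ and $\alpha_k$, and preserves them in the remaining weights $\alpha_j$. So $\iota\chi_1(e_j)$ has both the weight and the $\nu$-eigenvalue of $e_{\gamma(j)}$, and by (b) we may take $\chi=\iota\chi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The compatible involutions are the elements of order two in $A$, so the first statement follows from Lemma \ref{lem:A}. The second follows from Lemma \ref{lem:sym}, since conjugation by $\chi$ changes $\ell$ to $\ell\circ\gamma^{-1}$.

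For the third we use the argument behind Vogan diagrams (cf.\ \cite[Ch.~VI]{Kna}). Let $\fg=\fh+\fm$ be a Cartan decomposition with involution $\sigma$, let $\fs\subset\fh$ be maximal abelian, and let $\fz$ be the centralizer of $\fs$ in the compact form $\fu=\fh+i\fm$. Then $\fz=\fs+(\fz\cap i\fm)$, so $[\fz,\fz]\subset\fz\cap\fh=\fs$. But $[\fz,\fz]\perp\fs$ by invariance of the Killing form, so $\fz$ is abelian. Thus $\fc=\fz^\C$ is a $\sigma$-invariant Cartan subalgebra, none of whose roots vanishes on $\fs$. A generic element of $i\fs$ determines simple roots, which $\sigma$ permutes by some $\nu\in\Aut(\Gamma)$. Choose the root vectors so that $\sigma E_s=E_{\nu(s)}$ whenever $\nu(s)\neq s$. For the other vertices $\sigma E_s=\pm E_s$. Then $\sigma=\nu\exp(\ad h)$ for some $h\in\ft^\C$, and so $\sigma$ is compatible with the Coxeter automorphism built from these choices.
\end{proof}

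\section{Geometric Toda equations in vector form.}\label{sec:vector}

From now on the Toda pair is totally noncompact, and either cyclic or simple non-affine. All that we need from \S\ref{sec:Cox} is \eqref{eq:Cartan}, that $\alpha_1,\ldots,\alpha_r$ is a basis of $V$, and that the reflections in $\alpha_0,\ldots,\alpha_r$ generate a finite group $W$.

The map $\xi\mapsto(\ip{\alpha_j}{\xi})_{j\in I}$ identifies $V$ with the hyperplane $\sum_jm_jy_j=0$ in $\R^I$. So we may write $w_j=\ip{\alpha_j}{w}$ and $d_j=\ip{\alpha_j}{d}$ for unique $w:\Sigma\to V$ and $d\in V$, and \eqref{eq:Toda} becomes
\begin{equation}\label{eq:vector}
\Delta w+\sum_{k\in J}\|\varphi_k\|^2e^{\ip{\alpha_k}{w}}\alpha_k+d=0.
\end{equation}
Integration over $\Sigma$ shows that a solution can exist only if
\begin{equation}\label{eq:cone}
-d=\sum_{k\in J}c_k\alpha_k\quad\text{for some constants } c_k>0.
\end{equation}

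\begin{lem}\label{lem:cone}
Condition \eqref{eq:cone} holds for every cyclic pair. For a simple non-affine pair it is equivalent to \eqref{eq:polytope} and implies $g\geq2$.
\end{lem}
\begin{proof}
We have $d=\sum_{j,k=1}^rR_{jk}d_k\alpha_j$. In the cyclic case, add a large multiple of $\sum_jm_j\alpha_j=0$ to this expansion of $-d$. In the other case the coefficients must be $c_j=-\sum_kR_{jk}d_k$, while $d_j\geq2-2g$ holds automatically for $j\geq1$ because $\varphi_j\not\equiv0$. Finally \eqref{eq:cone} then gives $0<|d|^2=-\sum_{j\in J}c_jd_j\leq(2g-2)\sum_{j\in J}c_j$.
\end{proof}

It remains to show that \eqref{eq:vector} has exactly one solution when \eqref{eq:cone} holds. We use three facts about the Laplacian of a closed connected manifold.
\begin{enumerate}
\item[(L1)] If $f$ is smooth with mean zero, then $\Delta v=f$ has a smooth solution.
\item[(L2)] For $\e>0$ the operator $P=(1+\e\Delta)^{-1}$ preserves continuous functions, and $(Pf)(p)$ is the average of $f$ against a strictly positive probability density depending on $p$. (Indeed $P=\int_0^\infty e^{-t}e^{-t\e\Delta}dt$, and the heat kernel is positive with total mass one.)
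\item[(L3)] If $F$ is smooth, then every continuous distributional solution $u:\Sigma\to V$ of $\Delta u+F(\cdot,u)=0$ is smooth, by repeated use of linear elliptic regularity.
\end{enumerate}

Assume \eqref{eq:cone}, and for $k\in J$ choose $b_k\in\R$ so that $a_k=e^{b_k}\|\varphi_k\|^2$ has mean $c_k$. By (L1) there is a smooth $v:\Sigma\to V$ with
\[
\Delta v+\sum_{k\in J}a_k\alpha_k+d=0.
\]
Put $f_k=b_k-\ip{\alpha_k}{v}$ and $w=v+u$. Then \eqref{eq:vector} is equivalent to
\begin{equation}\label{eq:normal}
\Delta u+F(\cdot,u)=0,\qquad F(p,\xi)=\sum_{k\in J}a_k(p)\big(e^{\ip{\alpha_k}{\xi}-f_k(p)}-1\big)\alpha_k.
\end{equation}
Here the vectors $\alpha_k$, $k\in J$, span $V$. The functions $a_k$ are non-negative, and away from the finitely many zeros of the $\varphi_k$ they are all positive.

\section{Existence of solutions via a contraction.}\label{sec:exist}

Let $\Psi$ be the finite set $W\cdot\{\alpha_k:k\in J\}$. Take any $M>0$ large enough that $|f_k|\leq M|\alpha_k|^2$ on $\Sigma$ for all $k\in J$, and define
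\[
Z=\Big\{\sum_{\beta\in\Psi}y_\beta\beta\ :\ -M\leq y_\beta\leq M\Big\}\subset V.
\]
This set is compact, convex and $W$-invariant.

\begin{lem}\label{lem:Z}
For each $k\in J$ and $p\in\Sigma$, orthogonal projection onto the hyperplane $\ip{\alpha_k}{\cdot}=f_k(p)$ maps $Z$ into itself.
\end{lem}
\begin{proof}
Let $\xi\in Z$. The chord $Z\cap(\xi+\R\alpha_k)$ is invariant under the reflection in $\alpha_k$, so the values of $\ip{\alpha_k}{\cdot}$ on it form a closed interval centred at $0$. Letting the coefficient $y_{\alpha_k}$ of $\xi$ run through $[-M,M]$ shows that this interval has length at least $2M|\alpha_k|^2$. Hence it contains $f_k(p)$.
\end{proof}

Write $t_k=\ip{\alpha_k}{\xi}-f_k(p)$, and let $L$ be a bound for all the $|t_k|$ on $\Sigma\times Z$. Choose $\e>0$ so that
\begin{equation}\label{eq:eps}
\e e^L\sum_{k\in J}a_k|\alpha_k|^2\leq1\quad\text{on }\Sigma,
\end{equation}
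and set $S_p(\xi)=\xi-\e F(p,\xi)$.

\begin{lem}\label{lem:S}
Each $S_p$ maps $Z$ into itself. There is a continuous function $\delta:\Sigma\to[0,1]$, not identically zero, such that
\[
|S_p(\xi)-S_p(\xi')|\leq(1-\delta(p))\,|\xi-\xi'|\quad\text{for all }\xi,\xi'\in Z.
\]
\end{lem}
\begin{proof}
For $\xi\in Z$ the projections $\xi_k=\xi-t_k\alpha_k/|\alpha_k|^2$ lie in $Z$ by Lemma \ref{lem:Z}. By the mean value theorem $e^{t_k}-1=e^{t_k'}t_k$ with $|t_k'|\leq L$, so
\[
S_p(\xi)=\xi+\sum_{k\in J}\theta_k(\xi_k-\xi),\qquad \theta_k=\e e^{t_k'}a_k(p)|\alpha_k|^2\geq0.
\]
By \eqref{eq:eps} we have $\sum_k\theta_k\leq1$. Thus $S_p(\xi)$ is a convex combination of points of $Z$.

The derivative of $S_p$ at $\xi\in Z$ is $1-B$, where $B$ is the symmetric operator with
\[
\ip{B\eta}{\eta}=\e\sum_{k\in J}a_k(p)e^{t_k}\ip{\alpha_k}{\eta}^2.
\]
Its eigenvalues are at most $1$ by \eqref{eq:eps}, and at least
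\[
\delta(p)=\e e^{-L}\min_{|\eta|=1}\sum_{k\in J}a_k(p)\ip{\alpha_k}{\eta}^2.
\]
So $\|1-B\|\leq1-\delta(p)$, which gives the Lipschitz bound because $Z$ is convex. Since the $\alpha_k$ span $V$, we have $\delta(p)>0$ wherever all the $a_k(p)$ are positive.
\end{proof}

\begin{prop}\label{prop:fixed}
Equation \eqref{eq:normal} has exactly one solution.
\end{prop}
\begin{proof}
Give $X=C^0(\Sigma,Z)$ the supremum metric, for which it is complete, and define
\[
\mathcal{T}u=P\big(u-\e F(\cdot,u)\big).
\]
The function in brackets is $p\mapsto S_p(u(p))$, which takes values in $Z$. Averages of points of $Z$ lie in $Z$, so by (L2) $\mathcal{T}$ maps $X$ to itself. By (L2) and Lemma \ref{lem:S}, at every point of $\Sigma$,
\[
|\mathcal{T}u-\mathcal{T}u'|\leq P\big((1-\delta)|u-u'|\big)\leq(1-P\delta)\sup_\Sigma|u-u'|.
\]
Again by (L2), the continuous function $P\delta$ is positive everywhere, so it has a positive minimum. Hence $\mathcal{T}$ is a contraction, and it has exactly one fixed point.

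The equation $\mathcal{T}u=u$ says that $u+\e\Delta u=u-\e F(\cdot,u)$. So \eqref{eq:normal} has exactly one continuous solution with values in $Z$, and this is smooth by (L3). Since $\Psi$ spans $V$, any two solutions both take values in $Z$ once $M$ is large enough, and therefore they coincide.
\end{proof}

Thus \eqref{eq:vector} is solvable precisely when \eqref{eq:cone} holds, and the solution is then unique. Together with Lemma \ref{lem:cone} this proves Theorem \ref{thm:exist}.

\begin{rem}
The proof also gives the pointwise bound $w-v\in Z$, and shows that $v+\mathcal{T}^N(0)$ converges to $w$ uniformly, at a geometric rate, as $N\to\infty$. It works on a closed connected Riemannian manifold of any dimension, with the $\|\varphi_k\|^2$, $k\in J$, replaced by any smooth non-negative functions which are simultaneously positive at one point. Their logarithms need not be integrable. On the other hand, the condition $\ell=-1$ on $J$ is essential to Lemma \ref{lem:S}, so the method says nothing about equations with mixed signs.
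\end{rem}

\begin{exam}
For $\fa_1^{(1)}$ and $\fa_2^{(2)}$, which give equations of sinh-Gordon and Tzitzeica type, $Z$ is an interval. Its endpoints are a constant subsolution and supersolution of \eqref{eq:normal}, and $\mathcal{T}$ is the classical monotone iteration. For $\fc_2^{(1)}$ the polytope is an octagon and for $\fg_2^{(1)}$ it is a dodecagon, with one pair of edges parallel to each pair of roots $\pm\beta$.
\end{exam}

\end{document}
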